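\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cJ{{\mathcal J}}
\def\cF{{\mathcal F}}
\def\cQ{{\mathcal Q}}
\def\om{{\underline{\omega}}}
\def\GL{{\mathrm{GL}}}
\def\Sym{{\mathrm{Sym}}}

\title{The weights of mod \texorpdfstring{$p$}{p} Picard modular forms}
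\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the weights in which a generic, non-Eisenstein Hecke eigensystem arises from a mod $p$ modular form on a Picard modular surface, at a good prime $p$ which may be split or inert. They are the weights of its characteristic zero lifts, translated by non-negative multiples of the weight of one partial Hasse invariant. In particular, they depend only on its Serre weights. We also compute the dimension of the generalised eigenspace in every weight. For split $p$, we deduce that the weight shift of La Porta's generalised theta operator preserves modularity on the whole surface, and we show that an eigensystem of regular weight need not lift to characteristic zero in that weight.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
The weight part of Serre's conjecture, proved by Edixhoven in \cite{Edi}, lists the weights of the mod $p$ modular forms giving rise to a fixed Galois representation. For groups other than $\GL_2/\Q$ it has two generalisations. The \emph{algebraic} one asks for the Serre weights of the representation. It was formulated in \cite{Her, GHS} and, in dimension three, much of it is now proved, see \cite{LLLM, BLL}. The \emph{geometric} one asks which automorphic sheaves on the special fibre of a Shimura variety have a section with the given Hecke eigenvalues. Such sections need not lift to characteristic zero, so the first question does not settle the second.

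For Hilbert modular varieties, Diamond \& Sasaki formulated a geometric conjecture in \cite{DS}, using the work of Diamond \& Kassaei, \cite{DK}, on minimal weights.

For unitary Shimura varieties, the problem is one of the reasons for the construction of theta operators in \cite{dSG, EFGMM}, and of generalised theta operators on Ekedahl--Oort strata by La Porta in \cite{LP}. Goldring \& Koskivirta, in \cite{GK1, GK3}, found the cone spanned by the weights of all mod $p$ Picard modular forms, and proved that in certain weights every form is divisible by a partial Hasse invariant. Their results do not distinguish between eigensystems.

In sufficiently positive weights all cusp forms lift, by vanishing theorems such as those of \cite{LS, Ale, Yang}. Ortiz, in \cite{Ort1}, deduced that geometric and algebraic modularity agree in generic $p$-restricted weights on Harris--Taylor varieties. In \cite{Ort2} he observes that, in higher rank, there is no conjecture covering all weights. At inert primes, S\"onne studies a range of small irregular weights in \cite{Son}.

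Our purpose is to solve the geometric problem for Picard modular surfaces, in terms of the algebraic one, for generic eigensystems and with no restriction on the weight.

\subsection{Notations and conventions}
Let $F$ be a CM field with totally real subfield $F^+$, and let $p \geq 29$ be a prime unramified in $F$. We fix a place $\p \mid p$ of $F^+$ with $F^+_\p = \Q_p$, and assume that the other places above $p$, if any, split in $F$. The basic example is that of $F$ quadratic imaginary. We speak of the \emph{split} or \emph{inert} case according to the behaviour of $\p$ in $F$. Let $\F$ be an algebraic closure of $\F_p$ and $\mathbb W$ its ring of Witt vectors. We fix an isomorphism $\C \cong \overline{\mathbb W[1/p]}$ and an embedding $\tau \colon F \to \C$ inducing $\p$.

We write $e_1, e_2, e_3$ for the standard basis of $\Z^3$ and set $\rho = (1,0,-1)$. To a weight $\kappa \in \Z^3$ we attach
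\[
 j(\kappa) = \kappa_1 - \kappa_2, \qquad k(\kappa) = \kappa_2 - \kappa_3, \qquad \lambda(\kappa) = \kappa - (1,1,-2),
\]
and we write $j, k$ when $\kappa$ is understood. We call $\kappa$ \emph{regular} if $\lambda(\kappa)$ is dominant, that is, if $j \geq 0$ and $k \geq 3$. Four weights play a special role:
\[
\begin{array}{c|cc|cc}
 & \text{split} & (j,k) & \text{inert} & (j,k) \\ \hline
 \beta & pe_1 - e_2 & (p+1,\,-1) & pe_1 + e_3 & (p,\,-1) \\
 \gamma & (p-1)e_1 & (p-1,\,0) & (p+1)e_1 & (p+1,\,0) \\
 \epsilon & pe_1 - e_3 & (p,\,1) & pe_1 + e_2 & (p-1,\,1) \\
 \gamma' & (p-1)e_2 & (1-p,\,p-1) & pe_2 + e_3 & (-p,\,p-1)
\end{array}
\]
We abbreviate $j(\beta), j(\gamma), j(\epsilon)$ to $j_\beta, j_\gamma, j_\epsilon$ and set
\[
 a(\kappa) = j_\epsilon\, k(\kappa) - j(\kappa).
\]
Thus $a(\epsilon) = 0$, $a(\gamma) = -j_\gamma$, $a(\beta) = -(j_\beta + j_\epsilon)$ and $a(\gamma') \geq p^2 - p + 1$.

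\subsection{The elliptic case}
On a modular curve of level $\Gamma_1(N)$, with $N \geq 5$ prime to $p$, the two questions are almost the same. For $k \geq 2$, every mod $p$ cusp form of weight $k$ lifts. By the Eichler--Shimura isomorphism, a non-Eisenstein eigensystem then occurs in weight $k$ if and only if one of its Serre weights is a Jordan--H\"older factor of $\Sym^{k-2}(\F^2)$, see \cite{AS}. Under this dictionary, the weight shift of the theta operator is that of multiplication by the invariant $X^pY - XY^p$. Only weight one is left out, and it concerns representations unramified at $p$, which are far from generic.

\subsection{The Picard case}
Let $X$ be the compactified special fibre over $\F$ of a Picard modular surface of hyperspecial level at $\p$. Each $\kappa \in \Z^3$ gives an automorphic sheaf $\om^\kappa$ on $X$, which is the pushforward of an invertible sheaf $\cL(\kappa)$ on a $\mathbb P^1$-bundle $Y \to X$.

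On $Y$ there is a partial Hasse invariant $b$ of weight $\beta$. On its zero locus $Z$ there is a second one, $c$, of weight $\gamma$, which vanishes along a curve $C$. The degree of $\cL(\kappa)$ on $C$ is proportional to $a(\kappa)$. This number is negative for infinitely many regular weights, where Kodaira vanishing cannot apply. We will show that $C$ is the only source of higher cohomology when $j, k \geq 0$, once we localise at a generic eigensystem. To do so, we replace $\cL(\kappa)$ by its product with an explicit ideal cosupported on $C$, which acts as a multiplier ideal. This subsheaf has the same sections as $\cL(\kappa)$, and we prove that it has no higher cohomology. Its Euler characteristic is then computed on a definite unitary group.

Let $\m$ be a non-Eisenstein maximal ideal of the Hecke algebra and $W(\m)$ its set of Serre weights. These are irreducible representations of $\Gamma = \GL_3(\F_p)$ or $\mathrm U_3(\F_p)$. We call $\m$ \emph{generic} if all of them lie at distance at least $9$ from the walls of the alcoves, see Definition \ref{defgeneric}. We say that $\m$ \emph{occurs in weight $\kappa$} if $H^0(X, \om^\kappa)_\m \neq 0$. We say that it \emph{lifts in weight $\kappa$} if $\kappa$ is regular and $\m$ comes from a characteristic zero cusp form of weight $\kappa$ and the same level. Let $V(\lambda)$ be the dual Weyl module of $\GL_3$ of highest weight $\lambda$. Our main result is the following.

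\begin{theorem}
\label{main}
Let $\m$ be generic and non-Eisenstein. For every $\kappa \in \Z^3$, the following are equivalent:
\begin{enumerate}
 \item The ideal $\m$ occurs in weight $\kappa$.
 \item For some $s \geq 0$, the ideal $\m$ lifts in weight $\kappa - s\beta$.
 \item For some $s \geq 0$, the weight $\lambda(\kappa) - s\beta$ is dominant and $V(\lambda(\kappa) - s\beta)|_\Gamma$ has a Jordan--H\"older factor in $W(\m)$.
\end{enumerate}
More precisely, if $\m$ occurs in weight $\kappa$ but not in weight $\kappa - \beta$, then it lifts in weight $\kappa$.
\end{theorem}

We can also count the forms. Let $n_\m(\sigma)$ be the dimension of the localisation at $\m$ of the space of algebraic modular forms of Serre weight $\sigma$. Decompose the Weyl character of $\lambda(\kappa)$, which need not be dominant, as $\sum_\sigma m_\sigma(\kappa)[\sigma]$ on $\Gamma$, and set
\[
 \chi(\kappa) = \sum_\sigma m_\sigma(\kappa)\, n_\m(\sigma), \qquad
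 \chi_C(\kappa) = \chi(\kappa) - \chi(\kappa - \beta) - \chi(\kappa - \gamma) + \chi(\kappa - \beta - \gamma).
\]

\begin{theorem}
\label{dimension}
Let $\m$ be generic and non-Eisenstein. If $j \geq 0$ and $k \geq 0$, then $H^2(X, \om^\kappa)_\m = 0$ and
\[
 \dim H^0(X, \om^\kappa)_\m = \chi(\kappa) - \sum_{\substack{s,\,t \geq 0 \\ a(\kappa - s\beta - t\gamma) < 0}} \chi_C(\kappa - s\beta - t\gamma),
\]
where the sum is finite. If $k < 0$, multiplication by $b^{-k}$ identifies $H^0(X, \om^{\kappa + k\beta})$ with $H^0(X, \om^\kappa)$.
\end{theorem}

Since $\om^\kappa = 0$ for $j < 0$, this accounts for every weight. The last assertion is a divisibility statement of the kind found in \cite{GK3}, and we include a proof for completeness.

In the split case, $\epsilon$ is the weight shift of the operator $\theta_2$ of \cite{LP}. That operator is defined only on the non-ordinary curve, and only on graded sheaves. Its effect on eigensystems is nevertheless realised on all of $X$.

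\begin{corollary}
\label{shift}
In the split case, if a generic, non-Eisenstein $\m$ occurs in weight $\kappa$, then it occurs in weight $\kappa + \epsilon$.
\end{corollary}

Finally, the integer $s$ in Theorem \ref{main} is needed even for regular weights, in contrast with the elliptic case.

\begin{theorem}
\label{nonlift}
In the split case, let $\m$ be non-Eisenstein with $W(\m) \neq \emptyset$. For all but at most $39\,|W(\m)|$ classes $w \in \Z/(p-1)$, there is a regular weight $\kappa$, with $k = 3$, $j \leq 3p^2$ and $\kappa_3 \equiv w$, in which $\m$ occurs but does not lift.
\end{theorem}

\begin{remark}
In the split case, weight elimination (\cite{LLL}, see also \cite{BGK}) shows that $\m$ is generic, with $|W(\m)| \leq 9$, when its Galois representation is sufficiently generic at $\p$. Theorem \ref{nonlift} then has content for $p \geq 353$.

Whenever the algebraic Serre weight conjecture holds, condition (3) of Theorem \ref{main} is a recipe in terms of the local Galois representation alone. For generic representations, tame or wild, that conjecture is proved in \cite{LLLM}, at split places and under Taylor--Wiles hypotheses, with the level allowed to vary. Our proofs use neither these results nor patching.

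We do not treat non-generic $\m$, nor signature $(n-1,1)$ for $n > 3$. Some hypothesis on $\m$ is to be expected in Theorem \ref{main}, since (2) never holds in the irregular weights $k = 2$, $0 \leq j < p$, the analogues of weight one.
\end{remark}

\section{Picard modular surfaces}

\subsection{The integral model}
Let $\mathbf U$ be the unitary group, over $F^+$, of a three-dimensional Hermitian space of signature $(2,1)$ at $\tau$ and definite at the other infinite places. Let $K = \prod_v K_v \subset \mathbf U(\A_{F^+}^\infty)$ be a compact open subgroup, hyperspecial at $\p$ and sufficiently small away from $p$. The associated ball quotient is open and closed in a PEL Shimura variety for the similitude group. Conversely, that variety is a disjoint union of such quotients.

We choose the PEL datum so that, at each place $v \mid p$ other than $\p$, the $p$-divisible group is the product of an \'etale group and its dual. Level structures at such $v$ are then finite \'etale covers. From \cite{Kot, Lan} we obtain a smooth model of our ball quotient over $\mathbb W$, with a smooth projective compactification $X_{\mathbb W}$. Its boundary is empty if $F^+ \neq \Q$. Otherwise it is a disjoint union of smooth curves of genus one, lying in the $\mu$-ordinary locus, see \cite{Bel, dSG}. We write $X$ for the special fibre and $D$ for its boundary.

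\subsection{Hodge and conjugate filtrations}
Let $H$ be the canonical extension of the $\tau$-component of the first de Rham cohomology of the universal abelian scheme. It has a Hodge filtration
\[
 0 \longrightarrow \cP \longrightarrow H \longrightarrow \cL_3 \longrightarrow 0,
\]
with $\cP$ of rank $2$ and $\cL_3$ of rank $1$. The Kodaira--Spencer map is an isomorphism $\cP \otimes \cL_3^{-1} \cong \Omega^1_X(\log D)$. The polarisation identifies the $\overline\tau$-component with $H^\vee$.

Set $H' = H$ in the split case and $H' = H^\vee$ in the inert case. On $X$, Frobenius and Verschiebung give an exact sequence
\begin{equation}
\label{conj}
 0 \longrightarrow \cL_3^{p} \longrightarrow H' \overset{V}{\longrightarrow} \cP^{(p)} \longrightarrow 0,
\end{equation}
see \cite[\S 6]{GK2} for its extension over $D$. The map $V$ is horizontal for the Gauss--Manin connection on $H'$ and the canonical connection on $\cP^{(p)}$.

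By \eqref{conj}, $\det H$ is torsion, and the same argument applies to the other CM components. Hence $\cL = \det \cP$ is, up to torsion, both $\cL_3^{-1}$ and a square root of the determinant of the full Hodge sheaf. A power of $\cL$ therefore comes from an ample sheaf on the minimal compactification. In particular, $\cL$ is nef and big, it has positive degree on complete curves disjoint from $D$, and $\cL(-\eta D)$ is ample for small rational $\eta > 0$.

\subsection{The automorphic sheaves}
Let $\pi \colon Y \to X$ be the projective bundle of $\cP$, with its tautological sequence
\[
 0 \longrightarrow \cL_2 \longrightarrow \pi^\ast \cP \longrightarrow \cL_1 \longrightarrow 0.
\]
We omit $\pi^\ast$ from now on. For $\kappa \in \Z^3$, set $\cL(\kappa) = \cL_1^{\kappa_1} \otimes \cL_2^{\kappa_2} \otimes \cL_3^{\kappa_3}$ and
\[
 \om^\kappa = \pi_\ast \cL(\kappa) = \Sym^{j}(\cP) \otimes \cL^{\kappa_2} \otimes \cL_3^{\kappa_3}.
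\]
These sheaves are defined over $\mathbb W$. The weight $((k_1,k_2),w)$ of \cite{LP} is our $\kappa = (k_1 + w, k_2 + w, w)$. For $j \geq -1$ we have $H^i(Y, \cL(\kappa)) = H^i(X, \om^\kappa)$, and these groups vanish for $j = -1$. Writing $\equiv$ for numerical equivalence, we have
\begin{equation}
\label{numerical}
 \cL(\kappa) \equiv j\,\cL_1 + k\,\cL, \qquad \omega_Y(D) \cong \cL(0,2,-2).
\end{equation}

\subsection{Weyl modules and Serre weights}
We identify $\mathbf U$ over $\mathbb W$ with $\GL_3$ through the representation which gives rise to $H$. The image $\Gamma$ of $K_\p$ in $\GL_3(\F)$ is $\GL_3(\F_p)$ in the split case and $\mathrm U_3(\F_p)$ in the inert case. On $\Gamma$, the Frobenius twist of a simple $\GL_3$-module $L(\nu)$ is isomorphic to $L(\nu)$ or $L(\nu)^\vee$, respectively.

The \emph{Serre weights} are the representations $F(\mu) = L(\mu)|_\Gamma$, for $\mu$ a $p$-restricted weight. They form a basis of the Grothendieck ring $R$ of $\F[\Gamma]$-modules. For $\xi \in \Z^3$, let $A(\xi) \in R$ be the Weyl character of $\xi - \rho$. It is alternating in the coordinates of $\xi$, and $A(\lambda + \rho) = [V(\lambda)]$ for $\lambda$ dominant. Set
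\[
 \|\xi\| = \max_i \xi_i - \min_i \xi_i, \qquad d(\xi) = \min_{i \neq l} \mathrm{dist}(\xi_i - \xi_l, p\Z), \qquad d(F(\mu)) = d(\mu + \rho).
\]

\begin{lemma}
\label{linkage}
Every Serre weight appearing in $A(\xi)$ can be written as $F(\mu)$, where
\[
 \mu + \rho \equiv w\xi \pm \eta \pmod p, \qquad 0 \leq \eta_i \leq \frac{\|\xi\|}{p-1},
\]
for a permutation $w$ and some $\eta \in \Z^3$. The sign is $+$ in the split case and $-$ in the inert case. In particular, $d(F(\mu)) \leq d(\xi) + \|\xi\|/(p-1)$. In the split case we may also require the coordinates of $\mu + \rho$ to lie between $\min \xi_i$ and $\max \xi_i$.
\end{lemma}
\begin{proof}
We may assume $\xi_1 > \xi_2 > \xi_3$, and argue by induction on $\|\xi\|$. Let $L(\lambda)$ be a composition factor of $V(\xi - \rho)$. The coordinates of $\lambda + \rho$ lie in $[\xi_3, \xi_1]$. By the linkage principle, \cite[II.6.13]{Jan}, they are congruent modulo $p$ to a permutation of those of $\xi$.

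Write $\lambda = \lambda^0 + p\nu$, with $\lambda^0$ restricted, $\nu$ dominant and $\nu_3 = 0$. If $\nu = 0$, take $\mu = \lambda$. Otherwise, by Steinberg's tensor product theorem, $L(\lambda)|_\Gamma$ is contained in $V(\lambda^0) \otimes L(\nu)$ or $V(\lambda^0) \otimes L(\nu)^\vee$. By Brauer's formula, the class of this product is the sum of the $A(\xi')$ for $\xi' = \lambda^0 + \rho \pm \nu'$, where $\nu'$ runs through the weights of $L(\nu)$. We have $0 \leq \nu'_i \leq \nu_1$ and $\|\xi'\| \leq \|\xi\| - (p-1)\nu_1$. In the split case, the coordinates of $\xi'$ remain in $[\xi_3, \xi_1]$. It now suffices to apply the inductive hypothesis to each $\xi'$.
\end{proof}

\section{Hecke operators and Euler characteristics}

\subsection{Non-Eisenstein ideals}
Let $\mathbb T$ be the commutative $\mathbb W$-algebra generated by the spherical Hecke algebras of $\mathbf U$ at the places of $F^+$ which split in $F$, outside a finite set containing the bad places and those above $p$. It acts through correspondences on the cohomology of the sheaves above, of their twists by $\cO(-D)$, and of their restrictions to strata, as in \cite{GK2, LP}. Every morphism of sheaves used below is built from Verschiebung and the Hodge filtration. It is therefore compatible with prime-to-$p$ isogenies and induces $\mathbb T$-linear maps in cohomology.

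A maximal ideal $\m \subset \mathbb T$ with residue field $\F$ is \emph{non-Eisenstein} if it is attached, in the usual way, to an irreducible representation $\mathrm{Gal}(\overline F/F) \to \GL_3(\F)$. From now on $\m$ is non-Eisenstein. So is its image $\m^\vee$ under the involution $[KgK] \mapsto [Kg^{-1}K]$. Serre duality exchanges the localisations at $\m$ and $\m^\vee$.

\begin{lemma}
\label{boundary}
For $j \geq 0$ and all $i$, we have $H^i(X, \om^\kappa(-D))_\m = H^i(X, \om^\kappa)_\m$.
\end{lemma}
\begin{proof}
We recall the standard argument that $H^i(D, \om^\kappa)_\m = 0$. Along each boundary component, the universal semi-abelian scheme is an extension of a constant CM elliptic curve by a constant torus. This gives a Hecke-stable filtration of $\om^\kappa|_D$, defined over $\mathbb W$, whose graded pieces are trivial on each component. Their cohomology is free over $\mathbb W$ and commutes with reduction, so its eigensystems lift to characteristic zero. There, in the limit over the level, it is induced from algebraic Hecke characters of the rational Borel subgroup of $\mathbf U$. The corresponding Galois representations are sums of characters.
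\end{proof}

\subsection{Algebraic modular forms}
As $3$ is odd, there is a totally definite unitary group $\mathbf U'$ isomorphic to $\mathbf U$ at all finite places. For a $K_\p$-module $M$, let $S(M)$ be the space of functions
\[
 f \colon \mathbf U'(F^+) \backslash \mathbf U'(\A_{F^+}^\infty) \longrightarrow M, \qquad f(gu) = u_\p^{-1} f(g) \quad (u \in K).
\]
Since $K$ is sufficiently small, $S$ is exact. Thus $n_\m(M) = \dim S(M)_\m$ defines an additive map $n_\m \colon R \to \Z$.

\begin{definition}
\label{defgeneric}
We let $W(\m)$ be the set of Serre weights $\sigma$ with $n_\m(\sigma) > 0$. We call $\m$ \emph{generic} if $d(\sigma) \geq 9$ for all $\sigma \in W(\m)$.
\end{definition}

We have $n_{\m^\vee}(\sigma^\vee) = n_\m(\sigma)$, so $\m^\vee$ is generic when $\m$ is. The function $\chi$ of the introduction is
\[
 \chi(\kappa) = n_\m\big(A(\xi)\big), \qquad \xi = \lambda(\kappa) + \rho = (\kappa_1, \kappa_2 - 1, \kappa_3 + 1).
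\]
Here $\xi_1 - \xi_2 = j + 1$ and $\xi_2 - \xi_3 = k - 2$. Therefore
\begin{equation}
\label{walls}
 \chi(\kappa) = 0 \ \text{ if } j = -1 \text{ or } k = 2, \qquad \chi(\kappa) \geq 0 \ \text{ if $\kappa$ is regular}.
\end{equation}
Genericity will be used only through the next lemma.

\begin{lemma}
\label{small}
Let $\m$ be generic. If $|j+1| \leq 2p$ and one of $k$, $k + p$ lies in $[-3, 7]$, then $\chi(\kappa) = 0$.
\end{lemma}
\begin{proof}
We have $d(\xi) \leq 5$ and $\|\xi\| \leq 3p + 5 < 4(p-1)$. By Lemma \ref{linkage}, every $\sigma$ appearing in $A(\xi)$ has $d(\sigma) \leq 8$.
\end{proof}

\begin{proposition}
\label{transfer}
For $\kappa$ regular, the $\mathbb W$-module $H^0(X_{\mathbb W}, \om^\kappa(-D))_\m$ has rank $\chi(\kappa)$. In particular, $\m$ lifts in weight $\kappa$ if and only if $\chi(\kappa) > 0$.
\end{proposition}
\begin{proof}
We use the following results of Rogawski, \cite[\S\S 13.3, 14.6]{Rog}. The discrete automorphic representations of $\mathbf U$ or $\mathbf U'$ with cuspidal base change to $\GL_3/F$ form stable $L$-packets, all of whose members have multiplicity one. For a fixed discrete archimedean parameter, these packets on the two groups correspond bijectively, with the same finite parts. The other cohomological representations have reducible Galois representations, so they do not contribute at $\m$.

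Cusp forms of weight $\kappa$ correspond to the holomorphic member of the archimedean packet which is cohomological for $V(\lambda(\kappa))$. The rank in question is thus the rank of $S(V(\lambda(\kappa))_{\mathbb W})_\m$. By exactness of $S$, this is $n_\m(V(\lambda(\kappa)))$.
\end{proof}

\subsection{The Euler characteristic}
The next proposition uses Proposition \ref{kodaira} below, whose proof is purely geometric.

\begin{proposition}
\label{euler}
For every $\kappa \in \Z^3$ we have $\sum_i (-1)^i \dim H^i(Y, \cL(\kappa))_\m = \chi(\kappa)$.
\end{proposition}
\begin{proof}
Consider both sides as linear forms on $\C[x_1^{\pm 1}, x_2^{\pm 1}, x_3^{\pm 1}]$, evaluated at $x^\kappa$. Let $\varsigma = 1$ in the split case and $\varsigma = -1$ in the inert case. Let $I$ be the ideal generated by the elements $s_i(x^\varsigma) - s_i(x^p)$, where $s_1, s_2, s_3$ are the elementary symmetric polynomials.

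The sheaf $\wedge^i H' \otimes \cL(\kappa)$ has two Hecke-stable filtrations with invertible graded pieces, one from the Hodge filtration and one from \eqref{conj}. Their weights are the monomials of $s_i(x^\varsigma)x^\kappa$ and of $s_i(x^p)x^\kappa$. So the left side vanishes on $I$. The right side does too, because Weyl's character map is linear over symmetric Laurent polynomials, and $s_i(x^\varsigma)$ and $s_i(x^p)$ have the same image in $R$.

At a zero of $I$, the triple $x^p$ is a permutation of $x^\varsigma$. There are finitely many such triples, and their entries are roots of unity. Hence $(x_i^N - 1)^N \in I$ for some $N$ and all $i$, and both sides are polynomial in $\kappa$ on each coset of $N\Z^3$. By Lemma \ref{boundary} and Propositions \ref{transfer} and \ref{kodaira}, they agree when $j \geq 0$ and $j + 2 < j_\epsilon(k-4)$. This region contains a translate of an open cone, so they agree everywhere.
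\end{proof}

\section{Strata of the flag space}

\subsection{Partial Hasse invariants}
On $Y$, the flag $\cL_2 \subset \cP \subset H$ induces a full flag of $H'$. Let $\cM_1, \cM_2, \cM_3$ be its graded pieces, starting from the subsheaf $\cM_1 \subset H'$. They are $\cL_2, \cL_1, \cL_3$ in the split case and $\cL_3^{-1}, \cL_1^{-1}, \cL_2^{-1}$ in the inert case. Let $v \colon H' \to \cL_1^p$ be the composite of $V$ with the projection $\cP^{(p)} \to \cL_1^p$. We use the following sections, which are instances of the Hasse invariants of \cite{GK2, IK}:
\begin{enumerate}
 \item The restriction of $v$ to $\cM_1$ is a section $b$ of $\cL(\beta)$. Let $Z \subset Y$ be its zero scheme.
 \item On $Z$, the induced map $\cM_2 \to \cL_1^p$ is a section $c$ of $\cL(\gamma)$. Let $C \subset Z$ be its zero scheme.
 \item On $Z$, the map $V \colon \cM_1 \to \cL_2^p$ is a section $c'$ of $\cL(\gamma')$. Let $C' \subset Z$ be its zero scheme.
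\end{enumerate}
On $C$, the surjection $v$ induces $\cM_3 \cong \cL_1^p$. On $C'$, we have $\cM_1 = \ker V$. This gives Hecke-equivariant isomorphisms
\begin{equation}
\label{trivial}
 \cL(\epsilon)|_C \cong \cO_C, \qquad \cM_1|_{C'} \cong \cL_3^p|_{C'}.
\end{equation}

\begin{lemma}
\label{strata}
The schemes $C$ and $C'$ are smooth projective curves, disjoint from $D$, with finite intersection. The scheme $Z$ is a reduced divisor, smooth away from $D$. Each irreducible component of $Z$ meets $C \cup C'$.
\end{lemma}
\begin{proof}
We first check that $C$ and $C'$ lie over the zero locus of the $\mu$-ordinary Hasse invariant, and so avoid $D$. In the split case this invariant is $\det(V|_\cP)$, which equals $cc'$ on $Z$. In the inert case it is the composite of the Verschiebung maps $\cM_1 \to \cP^{(p)} \to \cM_1^{p^2}$. On $C'$ the first map vanishes, and on $C$ it lands in $\cL_2^p$. On $C$, moreover, $\cL_2$ is the image of the dual of $v$. It therefore lies in the image of Frobenius and is killed by Verschiebung.

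Now work away from $D$. Choose a local basis $x_1, x_2, x_3$ of $H'$ adapted to the flag, and write $\nabla x_i = \sum_l x_l \otimes \omega_{il}$. By the Kodaira--Spencer isomorphism and the definition of $Y$, the forms $\omega_{12}, \omega_{13}, \omega_{23}$ are a basis of $\Omega^1_Y$. Choose a basis $y_1, y_2$ of $\cP$ with $y_2 \in \cL_2$, and write $Vx_i = v_i y_1^{(p)} + w_i y_2^{(p)}$. The sections $b, c, c'$ are represented by $v_1, v_2, w_1$. The matrix with rows $(v_i)$ and $(w_i)$ has rank $2$. Since $V$ is horizontal,
\[
 dv_i = \sum_l v_l\, \omega_{il}, \qquad dw_i = \sum_l w_l\, \omega_{il}.
\]
At a point of $Z$ we get $dv_1 = v_2\omega_{12} + v_3\omega_{13} \neq 0$. At a point of $C$, the forms $dv_1 = v_3\omega_{13}$ and $dv_2 = v_3\omega_{23}$ are independent. At a point of $C'$ we have $v_2w_3 \neq v_3w_2$, so $dv_1$ and $dw_1$ are independent. At a point of $C \cap C'$ we have $w_2 \neq 0$, and all three forms are independent. This proves the smoothness and finiteness assertions.

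Finally, suppose that a component $Z_0$ of $Z$ avoids $C \cup C'$. Then $\cL(\gamma)$ and $\cL(\gamma')$ are trivial on $Z_0$, so $\cL_1$ and $\cL$ are numerically trivial on it. The first fact makes $Z_0$ finite over $X$, and the second then contradicts the bigness of $\cL$. In particular, no component of $Z$ lies in $D$. So the divisor $Z$ is generically reduced, hence reduced.
\end{proof}

\subsection{Degrees and sections}
From now on we write $H^i(T, \kappa)$ for $H^i(T, \cL(\kappa)|_T)$, when $T \subseteq Y$. By \eqref{numerical} and adjunction, $\omega_Z(D)$ and $\omega_C$ are restrictions of sheaves $\cL(\kappa)$ with, respectively,
\begin{equation}
\label{adjunction}
 (j,k) = (j_\beta - 2,\, 3) \qquad \text{and} \qquad (j,k) = (j_\beta + j_\gamma - 2,\, 3).
\end{equation}
The second of these has $a = p \pm 2$.

\begin{lemma}
\label{degrees}
We have the following:
\begin{enumerate}
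 \item On each component of $C$, the degree of $\cL(\kappa)$ has the sign of $a(\kappa)$. Hence $H^0(C, \kappa) = 0$ if $a(\kappa) < 0$, and $H^1(C, \kappa) = 0$ if $a(\kappa) > p + 2$.
 \item If $j \leq -1$ and $k \leq p$, then $H^0(C', \kappa) = 0$.
 \item If $j \leq -1$, $k \leq p$ and $a(\kappa) < a(\gamma')$, then $H^0(Z, \kappa) = 0$.
 \item If $j \geq 0$ and $k < 0$, then $H^0(Z, \kappa) = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{numerical} and \eqref{trivial}, we have $j_\epsilon \cL(\kappa) \equiv a(\kappa)\cL$ on $C$. No component of $C$ is a fibre of $\pi$, since $\cL(\epsilon)$ is ample on fibres. So $\cL$ has positive degree on each component. The claim about $H^1$ follows by duality.

(2) In the split case, \eqref{trivial} gives $\cL_1 \equiv (p+1)\cL$ on $C'$. Hence no component is a fibre, and $\cL(\kappa) \equiv ((p+1)j + k)\cL$ is negative on each of them. In the inert case, \eqref{trivial} gives $\cL \equiv 0$ on $C'$. The components are then fibres, on which $\cL(\kappa)$ has degree $j$.

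(3) By (2), any section is divisible by $c'$. The quotient has $a(\kappa - \gamma') < 0$, so it is divisible by $c$. The weight $\kappa - \gamma' - \gamma$ again satisfies the hypotheses. The section is therefore divisible by every power of $cc'$, and it vanishes by Lemma \ref{strata}.

(4) Here $a(\kappa) < 0$. By (1), we can divide by $c$ until we reach a weight with the same $k$ and with $0 \leq a < j_\gamma$. That weight has $j = j_\epsilon k - a < 0$, so (3) applies.
\end{proof}

\subsection{The Kodaira range}
The following is proved by the method of \cite{LS, Ale, Yang}. We need the explicit range.

\begin{proposition}
\label{kodaira}
If $j \geq -1$ and $j + 2 < j_\epsilon(k-4)$, then $H^i(X, \om^\kappa(-D)) = 0$ for $i > 0$. Hence $H^i(Y, \kappa)_\m = 0$ for $i > 0$.
\end{proposition}
\begin{proof}
We claim that $\cL(\epsilon) \equiv j_\epsilon \cL_1 + \cL$ is nef. Let $T \subset Y$ be an integral curve. If $T \not\subset Z$, the section $b$ gives $j_\beta\, \cL_1 \cdot T \geq \cL \cdot T \geq 0$. If $T \subset Z$ and $T \not\subset C$, the section $c$ gives $\cL_1 \cdot T \geq 0$. If $T \subset C$, then $\cL(\epsilon) \cdot T = 0$. The claim follows.

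Write $\cL(\kappa)(-D) = \omega_Y \otimes \mathcal N$. By \eqref{numerical},
\[
 \mathcal N \equiv \frac{j+2}{j_\epsilon}\, \cL(\epsilon) + \Big(k - 4 - \frac{j+2}{j_\epsilon}\Big)\cL,
\]
and both coefficients are positive. As $\cL(\epsilon)$ is nef and $\pi$-ample, $\mathcal N(-\eta D)$ is ample for small $\eta > 0$.

We now use \cite[Cor.~3.8]{Hara}. Suppose that a smooth projective variety of dimension less than $p$ lifts to $\mathbb W/p^2$ together with a simple normal crossings divisor. If $B$ is an ample $\Q$-divisor whose fractional part is supported on that divisor, then $\omega(\lceil B \rceil)$ has no higher cohomology. Applying this to $(Y, D)$ gives the first assertion, and Lemma \ref{boundary} gives the second.
\end{proof}

\section{Vanishing theorems and weights}
In \S\S\ref{seccurve}--\ref{secproofs} we assume that $\m$ is generic. By Proposition \ref{euler}, the Euler characteristics of $H^\bullet(Z, \kappa)_\m$ and $H^\bullet(C, \kappa)_\m$ are
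\[
 \chi_Z(\kappa) = \chi(\kappa) - \chi(\kappa - \beta) \qquad \text{and} \qquad \chi_C(\kappa) = \chi_Z(\kappa) - \chi_Z(\kappa - \gamma).
\]
We work upwards from $C$ to $Z$ and then to $Y$.

\subsection{The curve}
\label{seccurve}

\begin{proposition}
\label{curve}
If $-3j_\epsilon \leq a(\kappa) \leq 6j_\epsilon$, then $H^\bullet(C, \kappa)_\m = 0$. Consequently, $H^1(C, \kappa)_\m = 0$ whenever $a(\kappa) \geq -3j_\epsilon$.
\end{proposition}
\begin{proof}
By \eqref{trivial}, we may translate $\kappa$ by a multiple of $\epsilon$ and assume that $0 \leq j < j_\epsilon$. Then $-3 \leq k \leq 6$. The weight $\kappa - \gamma' - \epsilon$ has coordinates $(j - 1, k - p)$ in the split case and $(j + 1, k - p)$ in the inert case. Lemma \ref{small} applies to both $\kappa$ and $\kappa - \gamma' - \epsilon$, and to their translates by $-\beta$, $-\gamma$ and $-\beta - \gamma$. Hence
\[
 \chi_C(\kappa) = \chi_C(\kappa - \gamma') = 0.
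\]
Since $a(\kappa - \gamma') < 0$, we have $H^0(C, \kappa - \gamma') = 0$, and so $H^1(C, \kappa - \gamma')_\m = 0$. On $C$, the map $c' \colon \cL(\kappa - \gamma') \to \cL(\kappa)$ is injective and its cokernel has finite support. It is thus surjective on $H^1$, which gives $H^1(C, \kappa)_\m = 0$. As $\chi_C(\kappa) = 0$, we also get $H^0(C, \kappa)_\m = 0$. The last assertion follows from this and Lemma \ref{degrees}(1).
\end{proof}

\subsection{The surface}
The condition $a(\kappa) \geq -3j_\epsilon$ can be written as $j \leq j_\epsilon(k+3)$.

\begin{proposition}
\label{surface}
Assume that $k \geq 0$ and $j \leq j_\epsilon(k+3)$.
\begin{enumerate}
 \item If $k \leq 6$ and $j \geq -j_\gamma$, then $H^\bullet(Z, \kappa)_\m = 0$.
 \item If $j \geq j_\beta - 1$, then $H^i(Z, \kappa)_\m = 0$ for $i > 0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the sequence
\begin{equation}
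\label{seqc}
 0 \longrightarrow \cL(\kappa - \gamma)|_Z \overset{c}{\longrightarrow} \cL(\kappa)|_Z \longrightarrow \cL(\kappa)|_C \longrightarrow 0,
\end{equation}
in which $k$ does not change.

(1) If $0 \leq j \leq j_\epsilon(k+3)$, then Proposition \ref{curve} shows that $c$ induces an isomorphism on localised cohomology. So $H^\bullet(Z, \cdot)_\m$ is the same for all the weights in $\kappa + \Z\gamma$ with $-j_\gamma \leq j \leq j_\epsilon(k+3)$.

One of these weights has $-j_\gamma \leq j \leq -1$. For it, $\chi_Z = 0$ by Lemma \ref{small}. Also $H^0 = 0$ by Lemma \ref{degrees}(3), since $a \leq 7p + 1 < a(\gamma')$.

Another one has $j_\beta - 1 \leq j \leq j_\beta + j_\gamma - 2$, because $j_\beta + j_\gamma - 2 \leq 2p - 1 \leq 3j_\epsilon$. By \eqref{adjunction}, the dual of its $H^2$ embeds in the space of sections on $Z$ of a weight with coordinates $(j_\beta - 2 - j,\, 3 - k)$. The first coordinate lies in $[-j_\gamma, -1]$, so this space vanishes by Lemma \ref{degrees}(3).

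Thus $H^0$, $H^2$ and the Euler characteristic all vanish at $\m$, and so does $H^1$.

(2) By (1) we may assume that $k \geq 7$. Suppose first that $j \leq j_\beta + j_\gamma - 2$. Then $j + 2 \leq 2p + 1 < j_\epsilon(k-4)$, so Proposition \ref{kodaira} applies to $\kappa$ and $\kappa - \beta$. We conclude using
\begin{equation}
\label{seqb}
 0 \longrightarrow \cL(\kappa - \beta) \overset{b}{\longrightarrow} \cL(\kappa) \longrightarrow \cL(\kappa)|_Z \longrightarrow 0.
\end{equation}
For larger $j$, the claim follows by induction from \eqref{seqc} and Proposition \ref{curve}.
\end{proof}

\subsection{The flag space}
We begin with the weights too small to be divided by $b$.

\begin{lemma}
\label{base}
If $k \geq 0$ and $-1 \leq j \leq j_\beta - 2$, then $H^i(Y, \kappa)_\m = 0$ for $i > 0$.
\end{lemma}
\begin{proof}
This is trivial for $j = -1$, and follows from Proposition \ref{kodaira} for $k \geq 7$.

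Consider any weight with $0 \leq j \leq j_\beta - 2$ and $k \leq 6$, allowing $k$ to be negative. Since $H^0(Y, \kappa - \beta) = 0$, restriction to $Z$ is injective on sections. Proposition \ref{surface}(1) and Lemma \ref{degrees}(4) then give $H^0(X, \om^\kappa)_\m = 0$. The same holds for $\m^\vee$.

Now let $0 \leq k \leq 6$. As $j < p$, the sheaf $\Sym^j(\cP)$ is self-dual up to a twist. So $H^2(X, \om^\kappa)_\m$ is dual to $H^0(X, \om^{\kappa^\ast}(-D))_{\m^\vee}$, where $\kappa^\ast = (1 - \kappa_2, 1 - \kappa_1, -2 - \kappa_3)$. The weight $\kappa^\ast$ has coordinates $(j, 3 - j - k)$, so this group vanishes by the previous paragraph. Finally, $\chi(\kappa) = 0$ by Lemma \ref{small}, which forces $H^1(X, \om^\kappa)_\m = 0$.
\end{proof}

Trivialise the sheaves $\cL_i$ locally on $Y$, and choose a local function $\tilde c$ lifting $c$. For $N \in \Z$, consider the ideal
\[
 \cJ_N = \big(\, b^s \tilde c^{\,t} \ :\ s, t \geq 0,\ (j_\beta + j_\epsilon)s + j_\gamma t \geq N \,\big).
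\]
It does not depend on the lift, because $j_\beta + j_\epsilon > j_\gamma$. These local ideals therefore glue to an ideal $\cJ_N \subseteq \cO_Y$, compatible with the Hecke correspondences. It is trivial away from $C$, and trivial everywhere if $N \leq 0$. We set
\[
 N(\kappa) = j - j_\epsilon(k+3), \qquad t(\kappa) = \max\big(0, \lceil N(\kappa)/j_\gamma \rceil\big), \qquad \cF(\kappa) = \cJ_{N(\kappa)} \cdot \cL(\kappa),
\]
and we write $\kappa^\flat = \kappa - t(\kappa)\gamma$. Thus $\kappa^\flat$ is the first of the weights $\kappa, \kappa - \gamma, \dots$ to have $a \geq -3j_\epsilon$. Note that
\begin{equation}
\label{flat}
 k \geq 0 \ \text{ and } \ t(\kappa) > 0 \quad \Longrightarrow \quad j(\kappa^\flat) > 3j_\epsilon - j_\gamma \geq j_\beta - 1.
\end{equation}

\begin{lemma}
\label{ideal}
There is a Hecke-equivariant exact sequence
\[
 0 \longrightarrow \cF(\kappa - \beta) \overset{b}{\longrightarrow} \cF(\kappa) \longrightarrow \cL(\kappa^\flat)|_Z \longrightarrow 0.
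\]
The quotient $\cQ(\kappa) = \cL(\kappa)/\cF(\kappa)$ has a finite Hecke-stable filtration whose graded pieces are the sheaves $\cL(\kappa - s\beta - t\gamma)|_C$, one for each pair $s, t \geq 0$ with $a(\kappa - s\beta - t\gamma) < -3j_\epsilon$.
\end{lemma}
\begin{proof}
Write $N = N(\kappa)$, $t_0 = t(\kappa)$ and $N' = N(\kappa - \beta) = N - j_\beta - j_\epsilon$. Then $\cJ_N = (\tilde c^{\,t_0}) + b\cJ_{N'}$. Since $c$ is not a zero divisor on $Z$ and $\tilde c^{\,t_0} \in \cJ_{N'}$, we have $\cJ_N \cap (b) = b\cJ_{N'}$. The image of $\cJ_N$ in $\cO_Z$ is $c^{t_0}\cO_Z$. This gives the exact sequence.

Comparing it with \eqref{seqb}, we see that $\cQ(\kappa)$ is an extension of $\cL(\kappa)|_Z / c^{t_0}$ by $\cQ(\kappa - \beta)$. The powers of $c$ filter the former, with graded pieces $\cL(\kappa - t\gamma)|_C$ for $0 \leq t < t_0$. The second assertion follows by induction on $N$, as $\cQ(\kappa) = 0$ for $N \leq 0$.
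\end{proof}

\begin{theorem}
\label{vanishing}
If $j \geq -1$ and $k \geq 0$, then $H^i(Y, \cF(\kappa))_\m = 0$ for $i > 0$. Consequently,
\[
 H^1(X, \om^\kappa)_\m \cong H^1(Y, \cQ(\kappa))_\m, \qquad H^2(X, \om^\kappa)_\m = 0.
\]
\end{theorem}
\begin{proof}
We use induction on $j$. If $j \leq j_\beta - 2$, then $N(\kappa) < 0$, so $\cF(\kappa) = \cL(\kappa)$ and Lemma \ref{base} applies. If $j \geq j_\beta - 1$, the inductive hypothesis applies to $\kappa - \beta$. By \eqref{flat}, Proposition \ref{surface}(2) applies to $\kappa^\flat$. The sequence of Lemma \ref{ideal} gives the vanishing. The consequences follow because $\cQ(\kappa)$ is supported on a curve.
\end{proof}

\subsection{Proofs of the main theorems}
\label{secproofs}

\begin{proof}[Proof of Theorem \ref{dimension}]
Let $j, k \geq 0$. By Lemmas \ref{ideal} and \ref{degrees}(1), we have $H^0(Y, \cQ(\kappa)) = 0$. Theorem \ref{vanishing} therefore gives
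\[
 \dim H^1(X, \om^\kappa)_\m = -\sum \chi_C(\kappa - s\beta - t\gamma),
\]
the sum being over the pairs with $a(\kappa - s\beta - t\gamma) < -3j_\epsilon$. By Proposition \ref{curve}, adding the pairs with $-3j_\epsilon \leq a < 0$ does not change it. Since $H^2(X, \om^\kappa)_\m = 0$, the formula follows from Proposition \ref{euler}.

If $k < 0$, then $b \colon H^0(Y, \kappa - \beta) \to H^0(Y, \kappa)$ is bijective. For $j \geq 0$ this is Lemma \ref{degrees}(4), and for $j < 0$ both spaces are zero. Iterating gives the last assertion.
\end{proof}

To pass from the dimension formula to a lifting statement, we need one more inequality. It comes from following the direction $\beta$ as far as the wall $k = 2$.

\begin{lemma}
\label{monotone}
If $k \geq 2$ and $a(\kappa) < 0$, then $\chi(\kappa) \geq \chi(\kappa - \gamma)$.
\end{lemma}
\begin{proof}
Set $\psi(\kappa) = \chi(\kappa) - \chi(\kappa - \gamma)$, so that $\chi_C(\kappa) = \psi(\kappa) - \psi(\kappa - \beta)$. The weight $\kappa + (k-2)\beta$ and its translate by $-\gamma$ both lie on the wall $k = 2$. By \eqref{walls}, $\psi(\kappa + (k-2)\beta) = 0$. Hence
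\[
 \psi(\kappa) = -\sum_{i=1}^{k-2} \chi_C(\kappa + i\beta).
\]
Each weight $\kappa + i\beta$ has $a < 0$, so $\chi_C(\kappa + i\beta) \leq 0$ by Lemma \ref{degrees}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (2) and (3) are equivalent by Proposition \ref{transfer}. To see that (2) implies (1), reduce modulo $p$ and multiply by $b^s$. Conversely, if (1) holds, there is a largest $s \geq 0$ such that $\m$ occurs in weight $\kappa - s\beta$. So it only remains to prove the last assertion of the theorem.

Suppose that $\m$ occurs in weight $\kappa$ but not in weight $\kappa - \beta$. Then $j \geq 0$, and $H^0(Z, \kappa)_\m \neq 0$ by \eqref{seqb}. Lemma \ref{degrees}(4) gives $k \geq 0$. By Lemma \ref{degrees}(1), every section of $\cL(\kappa)|_Z$ is divisible by $c^{t(\kappa)}$, so that
\[
 H^0(Z, \kappa^\flat)_\m \neq 0.
\]
We have $j(\kappa^\flat) \geq 0$ by \eqref{flat}, and Proposition \ref{surface}(1) forces $k \geq 7$. In particular $\kappa$ is regular, and we must show that $\chi(\kappa) > 0$.

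If $t(\kappa) = 0$, then $\cQ(\kappa) = 0$, and Theorem \ref{vanishing} gives $\chi(\kappa) = \dim H^0(X, \om^\kappa)_\m > 0$.

If $t(\kappa) > 0$, then $j(\kappa^\flat) \geq j_\beta - 1$. Thus $\chi_Z(\kappa^\flat) > 0$ by Proposition \ref{surface}(2), and $\chi(\kappa^\flat - \beta) \geq 0$ by \eqref{walls}. Applying Lemma \ref{monotone} to the weights $\kappa - t\gamma$ for $0 \leq t < t(\kappa)$, we obtain
\[
 \chi(\kappa) \geq \chi(\kappa^\flat) = \chi_Z(\kappa^\flat) + \chi(\kappa^\flat - \beta) > 0. \qedhere
\]
\end{proof}

\subsection{Weight shifts and non-liftable eigensystems}
We now restrict to the split case, where $\epsilon = (p,0,-1)$ and $\beta = (p,-1,0)$. The next lemma is the analogue of multiplication by $X^pY - XY^p$ in \cite{AS}.

\begin{lemma}
\label{dickson}
For $\lambda$ dominant, there is a $\Gamma$-equivariant injection $V(\lambda) \to V(\lambda + \epsilon)$.
\end{lemma}
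\begin{proof}
The ring $\bigoplus_\lambda V(\lambda)$ is the domain
\[
 \F[x_1, x_2, x_3, y_1, y_2, y_3, {\det}^{\pm 1}] \big/ \big(\textstyle\sum_i x_i y_i\big),
\]
where $(x_i)$ and $(y_i)$ are dual bases of $V(e_1)$ and $V(-e_3)$. The element $\sum_i x_i^p y_i \in V(\epsilon)$ is non-zero and $\Gamma$-invariant, and we multiply by it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shift}]
By Lemma \ref{dickson}, condition (3) of Theorem \ref{main} for $\kappa$ implies the same condition for $\kappa + \epsilon$, with the same $s$.
\end{proof}

\begin{lemma}
\label{sym}
Let $\sigma$ be a Serre weight. There are at most $39$ classes $w \in \Z/(p-1)$ such that $\sigma$ is a Jordan--H\"older factor of $\Sym^j(\F^3) \otimes \det^w$ for some $j \leq 3p^2$.
\end{lemma}
\begin{proof}
Let $S^r, \Lambda^r \in R$ be the classes of the symmetric and exterior powers of $\F^3$. Let $T^r$ be the class of the degree $r$ part of $\F[x_1,x_2,x_3]/(x_1^p, x_2^p, x_3^p)$. The polynomial ring is free over its subring of $p$-th powers, and Frobenius twists are trivial on $\Gamma$. Together with the Koszul complex, this gives
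\[
 S^j = \sum_{\substack{r + ps = j \\ 0 \leq r \leq 3p-3}} T^r S^s, \qquad T^r = \sum_{i=0}^{2} (-1)^i \Lambda^i S^{r - ip} \quad (r \leq 3p-3).
\]
Here $s \leq 3p$. By Pieri's rule, $S^j$ is a $\Z$-linear combination of classes $A(\xi)$ with $6p - 2 \geq \xi_1 > \xi_2 > \xi_3$ and $\xi_3 \in \{-1, 0\}$. These satisfy $\|\xi\| < 7(p-1)$.

By Lemma \ref{linkage}, each factor of $S^j$ is an $F(\mu')$ such that some coordinate of $\mu' + \rho$ equals $e + tp$, with $-1 \leq e \leq 6$ and $0 \leq t \leq 5$. Modulo $p - 1$, this coordinate is one of the $13$ integers in $[-1, 11]$. If $\sigma = F(\mu) \cong F(\mu') \otimes \det^w$, then $\mu_i - \mu'_i \equiv w \pmod{p-1}$ for all $i$. This leaves at most $3 \cdot 13$ possibilities for $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlift}]
Take $F(\mu) \in W(\m)$ and $0 \leq t \leq p - 2$. By Lemma \ref{dickson} and Proposition \ref{transfer}, $\m$ lifts in the weight $\mu + t\epsilon + (1,1,-2)$. Reduce modulo $p$ and multiply by $b^s$, where $s = \mu_2 - \mu_3 + t \leq 2p - 3$. We find that $\m$ occurs in a weight $\kappa$ with
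\[
 \lambda(\kappa) = (j, 0, 0) + (\mu_3 - t)(1,1,1), \qquad j = \mu_1 - \mu_2 + pt + (p+1)s \leq 3p^2.
\]
This weight is regular, with $k = 3$. As $t$ varies, $\kappa_3 = \mu_3 - t - 2$ runs through $\Z/(p-1)$. By Proposition \ref{transfer}, $\m$ lifts in weight $\kappa$ only if $\Sym^j(\F^3) \otimes \det^{\mu_3 - t}$ has a factor in $W(\m)$. By Lemma \ref{sym}, this happens for at most $39\,|W(\m)|$ values of $t$.
\end{proof}

\end{document}
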